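\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=1.4in,top=1.0in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{Vol\,}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\iDes}{\mathrm{iDes}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{\textsf{volumes of matroid polytopes count permutations.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
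We show that the normalized volume of the polytope $P_M$ of any matroid $M$ is the number of permutations satisfying an explicit condition on circuits and cocircuits. These permutations index the simplices of a unimodular triangulation of $P_M$, and their inverse descents give the expansion of the Chow class of $M$ in fundamental quasisymmetric functions. We also obtain cancellation-free formulas for mixed volumes, $h^*$-polynomials, and the volumes of independent set polytopes and flag matroid polytopes.
\end{abstract}

\section{\textsf{introduction.}}

The matroid polytope $P_M$ is the convex hull of the indicator vectors of the bases of a matroid $M$. When $M$ is uniform, its normalized volume is an Eulerian number, so it counts permutations \cite{St}. Ardila, Benedetti, and Doker \cite{ABD} computed the volume for every matroid, as a sum of products of signed beta invariants. Their terms have both signs, and Backman and Liu \cite{BL} recently pointed out that no cancellation-free formula was known. The purpose of this paper is to give one.

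To a matroid $M$ on $\{0,1,\ldots,d\}$ we attach a set $\A(M)$ of \emph{admissible} permutations of $\{1,\ldots,d\}$, defined by forbidding certain configurations of circuits and cocircuits. In Theorems \ref{th:volume} and \ref{th:chow} we prove that
\[
\vol P_M=\frac{|\A(M)|}{d!}
\qquad\textrm{and}\qquad
\Sc(M)=\sum_{w\in\A(M)}F_{\iDes(w)}.
\]
Here $\Sc(M)$ is the Chow class of $M$, written as a symmetric function, and the $F_D$ are the fundamental quasisymmetric functions. For a connected realizable matroid, the first formula gives the degree of a torus orbit closure in the Grassmannian and the second gives its whole homology class. Theorem \ref{th:triangulation} makes the first formula bijective, by turning each admissible permutation into a simplex of a unimodular triangulation.

Positive formulas were known for special families. Lam and Postnikov \cite{LP} treated the alcoved matroid polytopes. Klyachko \cite{Kl} found the Chow classes of uniform matroids, and Hamre, Schr\"oter, Vecchi, and Verkama \cite{HSVV} found those of lattice path matroids. For general matroids, Ashraf \cite{As} gave a second signed volume formula. Backman and Liu \cite{BL} proved that $P_M$ has a regular unimodular triangulation; it is built recursively from generic functionals, without a closed description of its simplices. Larson and Stapledon \cite{LS} used Hodge theory to prove that $\Sc(M)$ is Schur positive, as conjectured in \cite{Sp,BF}; see \cite{Li} for flag matroids. Their theorem implies that the coefficient of each $F_D$ is nonnegative, and ours says what it counts. We do not obtain a positive rule for the Schur coefficients themselves.

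Our method allows each letter of a word to use its own matroid. It therefore computes all mixed volumes of matroid polytopes, and all degrees of products of their tautological quotient Chern classes. In Sections \ref{sec:indep} and \ref{sec:flag} we use this to give cancellation-free formulas for the other two polytopes studied in \cite{ABD}.

We follow \cite{Ox} for matroid terminology.

\section{\textsf{admissible words are trees}}\label{sec:words}

Let $d\geq 1$, $[d]=\{1,\ldots,d\}$, and $E=\{0\}\cup[d]$. Fix matroids $M_1,\ldots,M_t$ on $E$, with closure operators $\cl_1,\ldots,\cl_t$. A \emph{word} is a function $f:[d]\to[t]$, written $f(1)\cdots f(d)$. We say that $a$ \emph{carries} the letter $f(a)$; the element $0$ carries no letter. The \emph{content} of $f$ is $\alpha=(\alpha_1,\ldots,\alpha_t)$, where $\alpha_j=|f^{-1}(j)|$. An \emph{inversion} is a pair $a<b$ with $f(a)>f(b)$.

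A \emph{cycle} will be a cyclic sequence of at least two distinct elements of $[d]$. We write $m^-$ for the predecessor of $m$ in it. The cycle is \emph{inverted} if its largest element $m$ satisfies $f(m^-)>f(m)$.

\begin{deff}\label{def:trap}
Let $X\subseteq[d]$ be nonempty. Choose a set $C_a$ with $a\in C_a\subseteq X$ for each $a\in X$, and draw an arc $a\to b$ for every $b\in C_a-a$. This choice is
\begin{itemize}
\item a \emph{circuit trap} for $f$ if each $C_a$ is a circuit of $M_{f(a)}$ and every directed cycle is inverted;
\item a \emph{cocircuit trap} for $f$ if each $C_a$ is a cocircuit of $M_{f(a)}$ and no directed cycle is inverted.
\end{itemize}
The word $f$ is \emph{admissible} for $(M_1,\ldots,M_t)$ if it has no trap of either kind. When every $M_j$ equals $M$, we write $\A(M)$ for the set of admissible permutations of $[d]$.
\end{deff}

When every $M_j$ equals $M$, admissibility depends only on the inversions of $f$. The simplest traps have $C_a=X$ for all $a$. They show that an admissible permutation is not decreasing on any circuit avoiding $0$, and not increasing on any cocircuit avoiding $0$.

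\begin{exa}\label{ex:pyramid}
Let $M$ have bases $01,02,03,12,13$. Its only circuit avoiding $0$ is $\{2,3\}$, which excludes $132$, $231$, and $321$. Its only cocircuit avoiding $0$ is $\{1,2,3\}$, which excludes $123$. So $\A(M)=\{213,312\}$.
\end{exa}

We will show that the admissible words label the intersection points of certain translated fans. Fix an integer $R>t$ and let $v=(1,R,\ldots,R^d)\in\R^E$. If $k_0,\ldots,k_d$ are integers of absolute value less than $R$, not all zero, then
\begin{equation}\label{eq:sign}
\sum_a k_av_a \textrm{ has the sign of the last nonzero } k_a.
\end{equation}
Given $p\in\R^E$, put
\[
y^j=p+jv\qquad (j\in[t]).
\]
The \emph{level sets} of $y^j$ are the maximal subsets of $E$ on which it is constant; let $\ell_j$ be their number. Let $\Gamma(p)$ be the bipartite graph joining each $a\in E$ to the $t$ pairs $(j,K)$ in which $K$ is the level set of $y^j$ containing $a$. By a \emph{rooted tree} we mean a parent function $\pi:[d]\to E$ whose iterates send every element to $0$.

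\begin{lemma}\label{lem:ties}
Let $p\in\R^E$.
\begin{enumerate}
\item The graph $\Gamma(p)$ is a forest. Hence $\sum_j(d+1-\ell_j)\leq d$, with equality if and only if $\Gamma(p)$ is a tree.
\item Let $f$ be a word and $\pi$ a rooted tree with $y^{f(a)}_a=y^{f(a)}_{\pi(a)}$ for all $a\in[d]$. Then each level set of $y^j$ has exactly one element not carrying $j$, and it is an ancestor of the others.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $c_1,\ldots,c_k$ are distinct, $k\geq2$, and $y^{j_i}_{c_i}=y^{j_i}_{c_{i+1}}$ for all $i$ modulo $k$. Adding these equations gives $\sum_i(j_{i-1}-j_i)v_{c_i}=0$, so all the $j_i$ are equal by (\ref{eq:sign}). A cycle of $\Gamma(p)$ would give such a sequence with consecutive $j_i$ different. So $\Gamma(p)$ is a forest. It has $d+1+\sum_j\ell_j$ vertices and $t(d+1)$ edges, which proves the first part.

For the second, label the edge $\{a,\pi(a)\}$ by $f(a)$. Apply the observation above to the tree path between two elements of a level set $K$ of $y^j$. It shows that $K$ spans a subtree whose edges all have label $j$. So every vertex of $K$ other than the one nearest to $0$ carries $j$. That one does not, or its parent would also be in $K$.
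\end{proof}

Now fix a word $f$. For $a\in[d]$ and $b\in E$ define the \emph{slack}
\[
s(a,b)=y^{f(a)}_b-y^{f(a)}_a=p_b-p_a+f(a)(v_b-v_a),
\]
and let $H_a=\{b: s(a,b)>0\}$ and $K_a=\{b:s(a,b)=0\}$. The sum of the slacks around a cycle is
\[
\sum_m\big(f(m^-)-f(m)\big)v_m.
\]
It does not depend on $p$, and we call it the \emph{weight} of the cycle. By (\ref{eq:sign}), an inverted cycle has positive weight. Also, a cycle of nonnegative weight in which consecutive elements carry different letters is inverted.

\begin{deff}
A \emph{certificate} for $f$ is a vector $p\in\R^E$ with $p_0=0$, together with a rooted tree $\pi$, such that for every $a\in[d]$:
\begin{enumerate}
\item[(C1)] $\pi(a)$ lies in $K_a$ and does not carry the letter $f(a)$;
\item[(C2)] $a$ and $\pi(a)$ are parallel nonloops of $M_{f(a)}/H_a$.
\end{enumerate}
\end{deff}

\begin{theorem}\label{th:certificate}
A word is admissible if and only if it has a certificate, and the certificate is then unique.
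\end{theorem}

Traps play the role of winning strategies in a mean payoff game \cite{EM}, and Theorem \ref{th:certificate} is in the spirit of the correspondence between such games and tropical feasibility problems \cite{AGG}. The iteration in Step 1 below is the usual one for these games. The matroid input is the next lemma, which removes arcs between equal letters.

\begin{lemma}\label{lem:eliminate}
Let $X\subseteq E$ and $p\in\R^E$. Suppose each $a\in X-0$ is spanned in $M_{f(a)}$ by the elements of $X$ that either lie in $H_a$, or lie in $K_a$ and do not carry $f(a)$. Then one can choose circuits $C_a$ of $M_{f(a)}$, with $a\in C_a\subseteq X$ for $a\in X-0$, so that every directed cycle of the arcs $a\to b$, $b\in C_a-a$, is inverted.
\end{lemma}

\begin{proof}
Fix $j$, and go through the elements $a\in X$ carrying $j$ in decreasing order of $y^j_a$. By induction, each is spanned in $M_j$ by the elements $b\in X$ that do not carry $j$ and have $y_b^j\geq y_a^j$. Choose $C_a-a$ among these. Every directed cycle then has nonnegative weight, and its consecutive elements carry different letters.
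\end{proof}

\begin{proof}[Proof of Theorem \ref{th:certificate}]
Call $p$ \emph{stable} if $a\notin\cl_{f(a)}(H_a)$ for every $a\in[d]$. Adding a constant to all coordinates preserves stability.

\medskip\noindent\emph{Step 1. A stable vector exists if and only if $f$ has no circuit trap.}

Suppose $p$ is stable and $f$ has a circuit trap on $X$. For each $a\in X$, some $b\in C_a-a$ has $s(a,b)\leq0$. Following these arcs we find a directed cycle of nonpositive weight. It is not inverted, a contradiction.

Conversely, suppose no vector is stable. Start with $p=0$ and repeat the following move forever: pick $a\in[d]$ and a circuit $C_a\ni a$ of $M_{f(a)}$ with $C_a-a\subseteq H_a$, and raise $p_a$ by $1$. Slacks are integers, so $s(a,b)\geq0$ for all $b\in C_a-a$ from this move until $a$ is next raised.

Let $X\subseteq[d]$ be the set of elements raised infinitely often. The other coordinates are eventually constant, so all late moves use circuits contained in $X$. Stop at a time when the most recent circuit $C_a$ of every $a\in X$ lies in $X$. All arcs $a\to b$ with $b\in C_a-a$ have nonnegative slack. In any directed cycle, the arc entering the most recently raised element has positive slack. So all directed cycles have positive weight.

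Choose $\epsilon>0$ so that they still do when each arc $a\to b$ is given length $f(a)(v_b-v_a)-\epsilon$. Replace $p_a$, for $a\in X$, by the least length of a walk starting at $a$, the empty walk included. Now every arc has slack at least $\epsilon$. Lemma \ref{lem:eliminate} produces a circuit trap on $X$.

\medskip\noindent\emph{Step 2. If $f$ has no cocircuit trap, the stable vectors with $p_0=0$ are bounded below.}

Let $G=tR^d$, and suppose such a vector has a coordinate less than $-dG$. Then its sorted coordinates have a gap longer than $G$ below $0$. Let $X\subseteq[d]$ be the set of elements below the gap. For $a\in X$ we have $E-X\subseteq H_a$. By stability, some hyperplane of $M_{f(a)}$ contains $H_a$ but not $a$. Its complement is a cocircuit $C_a$ with $a\in C_a\subseteq X$, and $s(a,b)\leq0$ for all $b\in C_a$. Every directed cycle has nonpositive weight, so this is a cocircuit trap.

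\medskip\noindent\emph{Step 3. An admissible word has a certificate.}

The stable vectors with $p_0=0$ form a closed set, since a small perturbation can only enlarge the sets $H_a$. This set is nonempty and bounded below by Steps 1 and 2. Choose $p$ in it with $\sum_ap_a$ minimal.

Let $U\subseteq[d]$ be nonempty, and lower $p$ slightly on $U$. For $a\notin U$ the set $H_a$ does not grow, and for $a\in U$ it becomes $H_a\cup(K_a-U)$. The new vector is not stable, so some $a\in U$ is spanned in $M_{f(a)}$ by $H_a\cup(K_a-U)$. Starting with $U=[d]$ and removing one such element at a time, we obtain an ordering of $E$, beginning with $0$, in which
\begin{equation}\label{eq:earlier}
a\in\cl_{f(a)}\big(H_a\cup\{b\in K_a: b\textrm{ precedes }a\}\big)\qquad\textrm{for all }a\in[d].
\end{equation}
By stability, some $b\in K_a$ precedes $a$. Choosing one as the parent of $a$ gives a rooted tree to which Lemma \ref{lem:ties} applies. So $K_a$ has exactly one element not carrying $f(a)$, and it precedes the others. Call it $\pi(a)$. Then $\pi$ is a rooted tree satisfying (C1).

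All $b\in K_a-\pi(a)$ have $H_b=H_a$ and $K_b=K_a$. By (\ref{eq:earlier}) and induction they lie in $\cl_{f(a)}(H_a\cup\pi(a))$. Since $a\notin\cl_{f(a)}(H_a)$, we get (C2).

\medskip\noindent\emph{Step 4. A word with a certificate is admissible.}

The vector $p$ is stable by (C2), so there is no circuit trap. Lemma \ref{lem:eliminate} applies with $X=E$, and gives circuits $C_a$ all of whose directed cycles are inverted. Suppose cocircuits $D_a$, for $a\in X'$, form a cocircuit trap. A circuit and a cocircuit never meet in exactly one element, so each $a\in X'$ has an arc to some $b\in (C_a\cap D_a)-a$. Following these arcs gives a cycle that is both inverted and not inverted.

\medskip\noindent\emph{Step 5. The certificate is unique.}

Let $(p,\pi)$ be a certificate and let $p'$ be stable with $p'_0=0$. We claim that $p\leq p'$. Otherwise $p-p'$ attains a positive maximum on a set $U$ with $0\notin U$. Choose $a\in U$ with $\pi(a)\notin U$. In passing from $p$ to $p'$, no slack $s(a,b)$ decreases, and $s(a,\pi(a))$ increases. So the set $H_a$ for $p'$ contains $\pi(a)$ and the set $H_a$ for $p$. It therefore spans $a$, contradicting stability. Thus any two certificates have the same vector, and it determines $\pi$ by (C1) and Lemma \ref{lem:ties}.
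\end{proof}

If $L_1,L_2,\ldots$ are the level sets of $y\in\R^E$ from highest to lowest, the \emph{level minors} of a matroid $M$ at $y$ are the matroids $M|(L_1\cup\cdots\cup L_i)/(L_1\cup\cdots\cup L_{i-1})$. The face of $P_M$ maximizing $y$ is the product of their polytopes. Let $\alpha_1,\ldots,\alpha_t$ be nonnegative integers with sum $d$. Say that $p$ has \emph{type $\alpha$} if $p_0=0$ and, for every $j$, we have $\ell_j=d+1-\alpha_j$ and each level minor of $M_j$ at $y^j$ with more than one element is uniform of rank one.

\begin{cor}\label{cor:type}
Taking certificates is a bijection from the admissible words of content $\alpha$ to the vectors of type $\alpha$.
\end{cor}

\begin{proof}
Let $(p,\pi)$ be the certificate of a word of content $\alpha$. By Lemma \ref{lem:ties} and (C1), each level set of $y^j$ consists of an element not carrying $j$ and its children that carry $j$. So $\ell_j=d+1-\alpha_j$, and $p$ has type $\alpha$ by (C2).

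Conversely, let $p$ have type $\alpha$. Then $\Gamma(p)$ is a tree. If the path in it from $a$ to $0$ begins $a,(j,K),c$, set $f(a)=j$ and $\pi(a)=c$. All elements of $K$ other than $c$ then carry $j$, while $c$ does not. So $f$ has content $\alpha$ and certificate $(p,\pi)$. The two constructions are inverse to each other.
\end{proof}

\section{\textsf{the volume of a matroid polytope}}\label{sec:volume}

We measure $d$-dimensional volume with respect to the lattice generated by the vectors $e_a-e_b$, so a unimodular simplex has volume $1/d!$. The \emph{mixed volume} $\vol(P_1,\ldots,P_d)$ is $1/d!$ times the coefficient of $\lambda_1\cdots\lambda_d$ in $\vol(\lambda_1P_1+\cdots+\lambda_dP_d)$. It is symmetric and Minkowski multilinear, and $\vol(P,\ldots,P)=\vol P$.

\begin{theorem}\label{th:mixed}
For any matroids $M_1,\ldots,M_d$ on $E$, the number of permutations of $[d]$ admissible for $(M_1,\ldots,M_d)$ is $d!\,\vol(P_{M_1},\ldots,P_{M_d})$.
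\end{theorem}

\begin{proof}
We use coherent mixed subdivisions, as in \cite{HS}. Lift $P_{M_j}$ by the linear function $j\langle v,\cdot\rangle$. This subdivides $\sum_j\lambda_jP_{M_j}$ into the cells $\sum_j\lambda_jG_j(p)$, where $G_j(p)$ is the face of $P_{M_j}$ maximizing $y^j=p+jv$. Each $d$-dimensional cell comes from a unique $p$ with $p_0=0$.

The directions of $G_j(p)$ are combinations of vectors $e_a-e_b$ with $y^j_a=y^j_b$. Since $\Gamma(p)$ is a forest, the direction spaces of $G_1(p),\ldots,G_d(p)$ are independent. So the volume of a cell is a constant times $\prod_j\lambda_j^{\dim G_j(p)}$, and the coefficient of $\lambda_1\cdots\lambda_d$ comes from the cells in which every $G_j(p)$ is an edge.

For such a cell each $\ell_j\leq d$, so each $\ell_j=d$ by Lemma \ref{lem:ties}. The level minor of $M_j$ with two elements must then be $U_{1,2}$. Hence these cells are exactly those for which $p$ has type $(1,\ldots,1)$. Their edge vectors are the vectors $e_a-e_{\pi(a)}$ of a spanning tree, which form a lattice basis. Each cell therefore contributes $1$, and Corollary \ref{cor:type} counts them.
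\end{proof}

Taking all the matroids equal gives our volume formula.

\begin{theorem}\label{th:volume}
For every matroid $M$ on $\{0,1,\ldots,d\}$,
\[
\vol P_M=\frac{|\A(M)|}{d!}.
\]
\end{theorem}

If $M$ is disconnected then both sides vanish, and the volume of $P_M$ in its own dimension is the product of the volumes for the components. For the matroid of Example \ref{ex:pyramid}, whose polytope is a square pyramid, we get $2/3!$.

\begin{exa}\label{ex:uniform}
Let $M=U_{2,5}$. The simplest traps exclude $1234$ and all permutations containing the pattern $321$, which leaves $13$. The circuits
\[
(C_1,C_2,C_3,C_4)=(134,234,123,124)\quad\textrm{and}\quad(123,234,123,234)
\]
are traps for $3412$ and $2413$, respectively. The $11$ that remain are
\[
1243,\,1324,\,1342,\,1423,\,2134,\,2143,\,2314,\,2341,\,3124,\,3142,\,4123.
\]
They must all be admissible, since $4!\,\vol P_M$ is the Eulerian number $11$.
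\end{exa}

\begin{exa}\label{ex:snake}
A \emph{snake matroid} is built from $U_{1,2}$ on $\{0,1\}$ by adding each $k=2,\ldots,d$ in parallel or in series with $k-1$. Let $D$ be the set of $k-1$ for which $k$ is added in series. We claim that $\A(M)$ consists of the permutations with descent set $D$.

Suppose $k$ is added in parallel and is followed by exactly $i\geq0$ consecutive series extensions. Then $\{k-1,k,\ldots,k+i\}$ is a circuit. So if an admissible $w$ has $w(k)>\cdots>w(k+i)$, then $w(k-1)<w(k)$. With the dual statement and downward induction on $k$, this shows that $w$ has descent set $D$. The two sets are equal because they have the same size \cite{HSVV}.
\end{exa}

We add three comments on Theorem \ref{th:volume}.

\begin{itemize}
\item The set $\A(M)$ depends on the labeling of the ground set, but its size does not. Reversing all inequalities exchanges the two kinds of traps, so $w\mapsto d+1-w$ is a bijection from $\A(M)$ to $\A(M^*)$.
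\item Adding inversions preserves a circuit trap, and removing them preserves a cocircuit trap. So $\A(M)$ is the intersection of an order ideal and an order filter in the weak order given by containment of inversion sets.
\item Translating by a generic vector is the standard way to compute tropical intersections; see \cite{AEP,BF2} for uses with two matroid fans. The point here is that the translations $v,2v,3v,\ldots$ allow one to discard the geometry and keep only a word.
\end{itemize}

\section{\textsf{a triangulation}}\label{sec:triangulation}

Next we attach a simplex to each admissible permutation. In this section every $M_j$ equals $M$, and $t=(2d+2)(d+1)$.

Let $w\in\A(M)$, and let $\pi$ be the tree of its certificate. Let $f:[d]\to[t]$ be any injective word whose letters are in the same relative order as those of $w$. Label the edge $\{a,\pi(a)\}$ by $f(a)$. There is a unique $p$ with $p_0=0$ and $y^{f(a)}_a=y^{f(a)}_{\pi(a)}$ for all $a$. If $c_0,\ldots,c_k$ is a path in the tree with edge labels $j_1,\ldots,j_k$, and $u\in[t]$, then
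\begin{equation}\label{eq:path}
y^u_{c_k}-y^u_{c_0}=\sum_{h=1}^k(u-j_h)(v_{c_h}-v_{c_{h-1}})=\sum_{h=0}^k(j_{h+1}-j_h)\,v_{c_h},
\end{equation}
where $j_0=j_{k+1}=u$.

By (\ref{eq:sign}) and (\ref{eq:path}), the ordering of the coordinates of $y^u$ depends only on the tree and on the relative order of $u$ and the labels. In particular $(p,\pi)$ is the certificate of $f$. Condition (C2) can also be checked in polynomial time from the labeled tree and an independence oracle.

If $u$ is not a letter of $f$, the coordinates of $y^u$ are distinct, so a unique basis of $M$ maximizes $y^u$. This basis depends only on $w$ and on the number $i$ of letters smaller than $u$. Call it $B_i$. For $i\in[d]$, let $a_i<b_i$ be the endpoints of the edge $\{a,\pi(a)\}$ with $w(a)=i$.

\begin{lemma}\label{lem:exchange}
For each $i\in[d]$ we have $e_{B_i}-e_{B_{i-1}}=e_{b_i}-e_{a_i}$.
\end{lemma}

\begin{proof}
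Write $a=a_i$ and $b=b_i$. Take $f=2w$ and compare $u=2i-1$, $2i$, and $2i+1$. In (\ref{eq:path}), the coefficient of the largest vertex of the path has the same nonzero sign for all three values, unless that vertex is an end of the path and its edge has label $2i$. In that case the vertex is $b$. So the three vectors $y^u$ order $E-b$ in the same way. The element $b$ is below $a$ for $u=2i-1$ and above it for $u=2i+1$.

Let $H$ be the set of elements of $E-b$ above $a$. By (C2), $a$ and $b$ are parallel nonloops of $M/H$. The greedy algorithm therefore takes $a$ and not $b$ at $u=2i-1$, and takes $b$ and not $a$ at $u=2i+1$.

For any other element $c$, the two runs can differ only in whether $b$ is examined before $c$. If $c$ is below $a$, this does not matter, since $b\in\cl(H\cup a)$. If $c\in H$, let $S\subseteq H$ be the set of elements of $E-b$ above $c$. If $c$ were in $\cl(S\cup b)$ but not in $\cl(S)$, then $b\in\cl(S\cup c)\subseteq\cl(H)$, which is false. So both runs treat $c$ in the same way.
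\end{proof}

The edges $\{a_i,b_i\}$ form a spanning tree, so
\[
\sigma_w=\conv\{e_{B_0},\ldots,e_{B_d}\}
\]
is a unimodular simplex contained in $P_M$.

\begin{theorem}\label{th:triangulation}
For connected $M$, the simplices $\sigma_w$ with $w\in\A(M)$ are distinct, and they are the maximal simplices of a unimodular triangulation of $P_M$.
\end{theorem}

\begin{proof}
The numbers $\langle v,e_{B_i}\rangle$ increase with $i$. So $\sigma_w$ determines the sequence $B_0,\ldots,B_d$, hence the labeled tree, hence $w$.

Let $x\in\sigma_w\cap\sigma_{w'}$, and write $x=\sum\lambda_ie_{B_i}=\sum\lambda_i'e_{B_i'}$ as convex combinations. Let $\phi$ be the step function on $[0,1)$ taking the values $e_{B_0},\ldots,e_{B_d}$ on consecutive intervals of lengths $\lambda_0,\ldots,\lambda_d$. Define $\phi'$ similarly. Both have integral $x$. Cut $[0,1)$ into consecutive nonempty intervals $I_1,\ldots,I_k$, with $k\leq2d+1$, on which both are constant. Put $u_h=h(d+1)$.

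There are $d$ unused letters before $u_1$, between consecutive $u_h$, and after $u_k$. So we can choose an injective word $f$, ordered like $w$ and avoiding all the $u_h$, with exactly $i$ letters below $u_h$ whenever $\phi=e_{B_i}$ on $I_h$. Let $p$ be its certificate vector, and obtain $p'$ from $w'$ in the same way.

On $I_h$, the value of $\phi$ is the unique maximizer of $p+u_hv$ on $P_M$, and the value of $\phi'$ is the unique maximizer of $p'+u_hv$. Adding the two resulting inequalities gives $\langle p-p',\phi-\phi'\rangle\geq0$, with equality only where $\phi=\phi'$. The integral of this function is $\langle p-p',x-x\rangle=0$. So $\phi=\phi'$, and $x$ is a convex combination of common vertices of the two simplices.

Thus the simplices meet in common faces. Their total volume is $\vol P_M$ by Theorem \ref{th:volume}, so they cover $P_M$.
\end{proof}

In Example \ref{ex:pyramid}, the permutations $213$ and $312$ give the exchange paths $01,02,12,13$ and $01,02,03,13$. These are the two halves of the pyramid.

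We also obtain the $h^*$-polynomial, defined by $\sum_{k\geq0}|kP_M\cap\Z^E|\,z^k=h^*(z)/(1-z)^{d+1}$. Fix a point $q\in P_M$ lying on no facet hyperplane of any $\sigma_w$. For $w\in\A(M)$ and $i\in[d]$, let $T_i$ be the component containing $b_i$ after deleting the edge $\{a_i,b_i\}$ from the tree. Set
\[
r_i(w)=\sum_{c\in T_i}q_c-|B_0\cap T_i|,\qquad r_0(w)=1,\qquad r_{d+1}(w)=0.
\]

\begin{cor}
For connected $M$,
\[
h^*(z)=\sum_{w\in\A(M)}z^{\,|\{0\leq i\leq d\ :\ r_i(w)<r_{i+1}(w)\}|}.
\]
\end{cor}

\begin{proof}
We have $q=e_{B_0}+\sum_{i=1}^dr_i(w)(e_{b_i}-e_{a_i})$, as one sees by summing coordinates over each $T_i$. So the barycentric coordinates of $q$ in $\sigma_w$ are the differences $r_i(w)-r_{i+1}(w)$. The negative ones correspond to the facets visible from $q$. Removing these facets from every simplex partitions $P_M$ \cite{KV}. A unimodular simplex with $k$ facets removed has Ehrhart series $z^k/(1-z)^{d+1}$.
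\end{proof}

\section{\textsf{the chow class of a matroid}}\label{sec:chow}

Let $L$ be a point of the Grassmannian whose matroid $M$ is connected. The class of its torus orbit closure is $\sum_{|\lambda|=d}a_\lambda[\Omega_\lambda]$, where $\Omega_\lambda$ is the Schubert variety of dimension $|\lambda|$. The coefficients depend only on $M$, and their definition extends to all matroids \cite{FiSp}.

We use the description of Berget, Eur, Spink, and Tseng \cite{BEST}; see also \cite{LS}. Every matroid $M$ on $E$ has tautological $K$-classes $\Ss_M$ and $\Q_M$ on the permutohedral variety $X_E$, with $c(\Ss_M)c(\Q_M)=1$, and $a_\lambda(M)=\deg s_\lambda(\Ss_M^\vee)$. We record the \emph{Chow class} as the symmetric function
\[
\Sc(M)=\sum_{|\lambda|=d}a_\lambda(M)\,s_\lambda(z_1,z_2,\ldots).
\]
Since $c_k(\Q_M)$ is the $k$th complete symmetric function of the Chern roots of $\Ss_M^\vee$, the Cauchy identity gives
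\begin{equation}\label{eq:cauchy}
\Sc(M)=\sum_{|\alpha|=d}\deg\Big(\prod_jc_{\alpha_j}(\Q_M)\Big)z^\alpha.
\end{equation}
The coefficient of $z_1\cdots z_d$ is $d!\,\vol P_M$.

The fan of $X_E$ lies in $\R^E/\R(1,\ldots,1)$. The relative interior of a cone of codimension $k$ consists of the vectors with a given ordered list of $d+1-k$ level sets.

\begin{prop}\label{prop:BEST}\cite[Proposition 7.4]{BEST}
The Minkowski weight of $c_k(\Q_M)$ is $1$ on a cone of codimension $k$ if every level minor of $M$ on that cone is a loop or a uniform matroid of rank one. Otherwise it is $0$.
\end{prop}

\begin{theorem}\label{th:chern}
Let $M_1,\ldots,M_t$ be matroids on $E$, and let $\alpha_1,\ldots,\alpha_t$ be nonnegative integers with sum $d$. Then $\deg\big(c_{\alpha_1}(\Q_{M_1})\cdots c_{\alpha_t}(\Q_{M_t})\big)$ is the number of words of content $\alpha$ admissible for $(M_1,\ldots,M_t)$.
\end{theorem}

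\begin{proof}
We use the fan displacement rule \cite{FuSt}; see also \cite[Section 3.6]{MS}. It says that if translates of the supports of the weights meet only transversally, in relative interiors of maximal cones, then the degree is the number of intersection points. Each point is counted with the product of the weights, times the index of the sum of the normal lattices.

Translate the support of $c_{\alpha_j}(\Q_{M_j})$ by $-jv$. Let $p$, with $p_0=0$, lie in all the translates. Then $\ell_j\leq d+1-\alpha_j$ for every $j$, and Lemma \ref{lem:ties} forces equality. So each $y^j$ is in the relative interior of a maximal cone. By Proposition \ref{prop:BEST}, the intersection points are exactly the vectors of type $\alpha$.

At such a point the $j$th normal lattice has basis $\{e_a-e_{\pi(a)}:f(a)=j\}$. Together these form a basis of the whole lattice. So the intersection is transverse of multiplicity $1$, and Corollary \ref{cor:type} applies.
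\end{proof}

For $D\subseteq[d-1]$, Gessel's \emph{fundamental quasisymmetric function} \cite{Ge} is $F_D=\sum z_{i_1}\cdots z_{i_d}$. The sum is over $i_1\leq\cdots\leq i_d$ with $i_k<i_{k+1}$ for $k\in D$. For a permutation $w$, let $\iDes(w)=\{k:w^{-1}(k)>w^{-1}(k+1)\}$.

\begin{theorem}\label{th:chow}
For every matroid $M$ on $\{0,1,\ldots,d\}$,
\[
\Sc(M)=\sum_{w\in\A(M)}F_{\iDes(w)}.
\]
\end{theorem}

\begin{proof}
By (\ref{eq:cauchy}) and Theorem \ref{th:chern}, $\Sc(M)$ is the sum of $z_{f(1)}\cdots z_{f(d)}$ over all admissible words. Each word $f$ has the same inversions as exactly one permutation $w$, and $f$ is admissible if and only if $w$ is. The words belonging to $w$ are those with $f(w^{-1}(1))\leq\cdots\leq f(w^{-1}(d))$ and strict inequalities at $\iDes(w)$. They contribute $F_{\iDes(w)}$.
\end{proof}

\begin{exa}
The permutations of Example \ref{ex:uniform} give
\[
\Sc(U_{2,5})=3F_{\{1\}}+4F_{\{2\}}+3F_{\{3\}}+F_{\{1,3\}}=3s_{31}+s_{22},
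\]
in agreement with \cite{Kl}. For a snake matroid, Example \ref{ex:snake} turns Theorem \ref{th:chow} into the ribbon Schur function formula of \cite{HSVV}.
\end{exa}

We close the section with two comments on the Schur expansion.

\begin{itemize}
\item The coefficient of $F_D$ in $s_\lambda$ counts the standard tableaux of shape $\lambda$ with descent set $D$. Let $M$ be connected of rank $r$. Only the hook $(d+1-r,1^{r-1})$ has a tableau with descent set $[r-1]$, and its coefficient in $\Sc(M)$ is the beta invariant \cite[Theorem 5.1]{Sp}. So $\beta(M)$ counts the $w\in\A(M)$ with $\iDes(w)=[r-1]$.

\item Theorem \ref{th:chow} determines every $a_\lambda(M)$, but extracting it in general requires signs. One might hope that $a_\lambda(M)$ counts the admissible lattice words of content $\lambda$. This is false. Let $M$ have rank $2$ and parallel classes $\{0\}$, $\{1,4\}$, $\{2,3\}$. A word is admissible when $f(1)\leq f(4)$, $f(2)\leq f(3)$, and $f$ is not weakly increasing. Hence $\Sc(M)=s_2^2-s_4=s_{31}+s_{22}$. But the admissible words of content $(2,2)$ are $1221$ and $2112$, and neither is a lattice word in either reading direction. Finding a positive rule for all the $a_\lambda(M)$ remains open.
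\end{itemize}

\section{\textsf{independent set polytopes}}\label{sec:indep}

Let $M$ be a matroid on $[n]$, and let $I_M\subseteq\R^n$ be the convex hull of the indicator vectors of its independent sets. Circuit traps for permutations of $[n]$ are defined as before. For this polytope they are the only obstruction.

\begin{theorem}\label{th:indep}
The number of permutations of $[n]$ with no circuit trap in $M$ is $n!\,\vol I_M$.
\end{theorem}

\begin{proof}
If $M$ has rank $0$, both numbers vanish. Otherwise let $r$ be the rank, $d=n+r-1$, and $Z=\{0,n+1,\ldots,d\}$. Let $N$ be the truncation to rank $r$ of the direct sum of $M$ and the free matroid on $Z$. Let $N'$ be the matroid on $E$ whose bases are the singletons in $Z$. We apply Theorem \ref{th:mixed} to $n$ copies of $N$ followed by $r-1$ copies of $N'$.

Projection to $\R^n$ sends $P_N$ onto $I_M$, and $P_{N'}$ is a unimodular simplex spanning the direction of the fibers. So the coefficient of $\mu^{r-1}$ in $\vol(P_N+\mu P_{N'})$ is $\vol I_M/(r-1)!$. This coefficient is also $\binom dn$ times our mixed volume. Hence there are $n!\,\vol I_M$ admissible permutations $w$.

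We now identify them. The elements of $[n]$ are loops of $N'$, so an admissible $w$ maps $[n]$ to itself. Any two elements of $Z$ form a circuit of $N'$, so $w$ is increasing on $Z-0$. These two conditions say that $w$ fixes $n+1,\ldots,d$.

Suppose they hold. A circuit trap containing an element of $Z-0$ would have a directed cycle inside $Z-0$, and no such cycle is inverted. So the circuit traps of $w$ are those of its restriction to $[n]$, in $N|[n]=M$. The only cocircuit of $N'$ is $Z$, which contains $0$, so a cocircuit trap would lie in $[n]$. But every cocircuit of $N$ meets the basis $Z$. So there are no cocircuit traps.
\end{proof}

\begin{exa}
For $U_{2,3}$ only $321$ has a circuit trap, so the volume is $5/6$. The formula of \cite{ABD} gives this as $\frac16(24-27+9-1)$.
\end{exa}

\section{\textsf{flag matroids}}\label{sec:flag}

The polytope of a flag matroid $\F$ with constituents $M_1,\ldots,M_m$ on $E$ is $P_\F=P_{M_1}+\cdots+P_{M_m}$ \cite[Corollary 1.13.5]{BGW}. In \cite{ABD} its volume is given by a signed formula when the constituents are the truncations of one matroid. The next formula has no signs and applies to all flag matroids.

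\begin{theorem}
The number $d!\,\vol P_\F$ counts the pairs consisting of a sequence $(k_1,\ldots,k_d)\in[m]^d$ and a permutation of $[d]$ admissible for $(M_{k_1},\ldots,M_{k_d})$.
\end{theorem}

\begin{proof}
Expand $\vol(P_\F,\ldots,P_\F)$ by multilinearity and apply Theorem \ref{th:mixed} to each term.
\end{proof}

\begin{exa}
Let $M_1=U_{1,3}$, and let $M_2$ have bases $01$ and $02$. The set $\{1,2\}$ is a circuit of both, so $21$ is never admissible. It is a cocircuit only of $M_2$, so $12$ is admissible for every sequence except $(M_2,M_2)$. Thus $\vol P_\F=3/2$.
\end{exa}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AGG} M. Akian, S. Gaubert, and A. Guterman. Tropical polyhedra are equivalent to mean payoff games. \emph{Internat. J. Algebra Comput.} 22 (2012), 1250001.

\bibitem{ABD} F. Ardila, C. Benedetti, and J. Doker. Matroid polytopes and their volumes. \emph{Discrete Comput. Geom.} 43 (2010), 841--854.

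\bibitem{AEP} F. Ardila-Mantilla, C. Eur, and R. Penaguiao. The tropical critical points of an affine matroid. \emph{SIAM J. Discrete Math.} 38 (2024).

\bibitem{As} A. U. Ashraf. Another approach to volume of matroid polytopes. Preprint, 2018.

\bibitem{BL} S. Backman and G. Liu. A regular unimodular triangulation of the matroid base polytope. \emph{Duke Math. J.} 174 (2025), 3047--3061.

\bibitem{BEST} A. Berget, C. Eur, H. Spink, and D. Tseng. Tautological classes of matroids. \emph{Invent. Math.} 233 (2023), 951--1039.

\bibitem{BF} A. Berget and A. Fink. Equivariant $K$-theory classes of matrix orbit closures. \emph{Int. Math. Res. Not.} (2022), 14105--14133.

\bibitem{BF2} A. Berget and A. Fink. The external activity complex of a pair of matroids. Preprint, 2024.

\bibitem{BGW} A. Borovik, I. Gelfand, and N. White. \emph{Coxeter matroids}. Birkh\"auser, 2003.

\bibitem{EM} A. Ehrenfeucht and J. Mycielski. Positional strategies for mean payoff games. \emph{Internat. J. Game Theory} 8 (1979), 109--113.

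\bibitem{FiSp} A. Fink and D. Speyer. $K$-classes for matroids and equivariant localization. \emph{Duke Math. J.} 161 (2012), 2699--2723.

\bibitem{FuSt} W. Fulton and B. Sturmfels. Intersection theory on toric varieties. \emph{Topology} 36 (1997), 335--353.

\bibitem{Ge} I. Gessel. Multipartite $P$-partitions and inner products of skew Schur functions. \emph{Contemp. Math.} 34 (1984), 289--317.

\bibitem{HSVV} J. P. Hamre, B. Schr\"oter, L. Vecchi, and E. Verkama. Chow classes of matroids and standard Young tableaux. arXiv:2511.01711.

\bibitem{HS} B. Huber and B. Sturmfels. A polyhedral method for solving sparse polynomial systems. \emph{Math. Comp.} 64 (1995), 1541--1555.

\bibitem{Kl} A. Klyachko. Orbits of a maximal torus on a flag space. \emph{Funct. Anal. Appl.} 19 (1985), 65--66.

\bibitem{KV} M. K\"oppe and S. Verdoolaege. Computing parametric rational generating functions with a primal Barvinok algorithm. \emph{Electron. J. Combin.} 15 (2008), R16.

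\bibitem{LP} T. Lam and A. Postnikov. Alcoved polytopes I. \emph{Discrete Comput. Geom.} 38 (2007), 453--478.

\bibitem{LS} M. Larson and A. Stapledon. Positivity properties of Schur classes. arXiv:2609.13025.

\bibitem{Li} E. Li. Schubert positivity for filtered bundles. arXiv:2611.31862.

\bibitem{MS} D. Maclagan and B. Sturmfels. \emph{Introduction to tropical geometry}. American Mathematical Society, 2015.

\bibitem{Ox} J. Oxley. \emph{Matroid theory}, second edition. Oxford University Press, 2011.

\bibitem{Sp} D. Speyer. A matroid invariant via the $K$-theory of the Grassmannian. \emph{Adv. Math.} 221 (2009), 882--913.

\bibitem{St} R. Stanley. Eulerian partitions of a unit hypercube. In \emph{Higher combinatorics} (M. Aigner, ed.), Reidel, 1977, p. 49.

\end{thebibliography}
}

\end{document}
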